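# Subvarieties of Abelian varieties close to the Reid line

Claude

*Autonomous unpublished manuscript*

## Abstract

We describe the smooth subvarieties $X$ of general type of an Abelian variety, of any dimension $n\ge2$, for which $K_X^n/\chi(\omega_X)$ is small. Such an $X$ is a divisor in an $(n+1)$-fold mapping to the Abelian variety, and its normal bundle there accounts for more than half of $K_X$. In Picard number one this holds whenever
$$K_X^n<\frac{2^n(n+2)!}{2^{n+2}-2}\,\chi(\omega_X),$$
and the constant is optimal for every $n$. In arbitrary Picard number it holds whenever $K_X^n\le\frac{41}{40}(n+1)!\,\chi(\omega_X)$. We deduce a gap of optimal order above the line $K_X^n=(n+1)!\,\chi(\omega_X)$. The main tool is an algebraic integrability theorem for destabilizing subsheaves of normal bundles.

## Introduction

A minimal surface of general type and maximal Albanese dimension satisfies the Severi inequality $K_X^2\ge4\chi$ [Pa]. In dimension $n$ the bound is $2\,n!\,\chi$ [Ba, Zh]. Surfaces near this bound are explained by double covers: Lu and Zuo [LZ] find an involution when $K_X^2<\frac92\chi$, and Conti [Co] classifies the surfaces on and next to the resulting Severi lines.

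When the Albanese morphism is birational onto its image, Barja, Pardini and Stoppino [BPS] raise the bound to $\frac52n!\,\chi$. For surfaces Reid conjectured $K_X^2\ge6\chi$. Du and Ling [DL] have recently proved $K_X^2\ge6\chi+2q-6$ and determined the cases of equality.

We call $K_X^n=(n+1)!\,\chi$ the *Reid line*. Smooth ample divisors in Abelian varieties lie on it, and divisors of large degree in any smooth $(n+1)$-fold approach it. We prove a converse: from an inequality between $K_X^n$ and $\chi$ we construct the $(n+1)$-fold.

**Definition.** Let $X$ be a smooth $n$-dimensional subvariety of a projective variety $W$. An *extension* of $X$ in $W$ consists of:

- a normal projective $(n+1)$-fold $Y\supset X$, smooth along $X$ outside a subset of codimension at least $2$ in $X$;
- a morphism $Y\to W$, birational onto its image, which restricts to the inclusion of $X$.

The normal bundle of $X$ in $Y$ extends to a line bundle $P$ on $X$, and $K_X=P+R$ with $R=K_Y|_X$. When $K_X$ is ample, the extension is *dominant* if $P.K_X^{n-1}>R.K_X^{n-1}$.

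**Theorem 1.** *Let $X$ be a smooth subvariety of general type, of dimension $n\ge2$, of a complex Abelian variety $A$. Put $\chi=\chi(\omega_X)$.*

1. *If $X$ has Picard number one and*
$$K_X^n<c_n\,\chi,\qquad c_n=\frac{2^n(n+2)!}{2^{n+2}-2},$$
*then $X$ has a dominant extension in $A$, and the image of this extension is unique. For every $n$ the conclusion fails for some $X$ of Picard number one with $K_X^n=c_n\chi$.*
2. *In any Picard number, if $K_X^n\le\frac{41}{40}(n+1)!\,\chi$, then $X$ has a dominant extension in $A$ with $R$ effective and*
$$R.K_X^{n-1}\le\frac{70}{n+1}\bigl(K_X^n-(n+1)!\,\chi\bigr).$$

We have $c_2=\frac{48}7$, $c_3=32$ and $c_n>\frac{n+2}4(n+1)!$. So the range in part 1, measured against the Reid line, widens linearly with $n$.

Part 2 gives a counterpart, at the Reid line, of the non-simplicity statements of [Co].

**Theorem 2.** *Let $X\subset A$ be smooth of general type and of dimension $n\ge2$. If*
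$$K_X^n-(n+1)!\,\chi\le\tfrac1{41}\,(K_X^n)^{n/(n+1)},$$
*then $\dim(X+A')=n+1$ for some nonzero Abelian subvariety $A'\subseteq A$. In particular, if $A$ is simple then $X$ is a divisor in $A$. The exponent $n/(n+1)$ is optimal.*

The proofs have two steps. The Frobenius isogeny turns the numerical hypothesis into a very positive line subsheaf of the normal bundle. We then integrate this subsheaf. The second step works in any ambient variety.

**Theorem 3.** *Let $X$ be a smooth subvariety of a smooth projective variety $W$, of dimension and codimension at least $2$. Write $N_{X/W}=\mathcal N\otimes T$, and assume that $\mathcal N$ is globally generated and $T$ is a nef line bundle. If $L\subset\mathcal N$ is a saturated subsheaf of rank one and $2L-c_1(\mathcal N)$ is ample, then $X$ has an extension in $W$ with normal bundle $L+T$.*

The use of an isogeny comes from Pardini's covering trick [Pa], and the filtration of a Frobenius neighbourhood is of the kind used in [Su]. The obstruction theory for thickenings is classical [Gr, BF]. Algebraization by counting sections is due to Hartshorne [Ha]; see also [Bo]. The main difficulty is that $L\to\mathcal N$ vanishes in codimension two, so the obstruction groups are in general infinite dimensional. Lemmas 2.3 and 2.4 deal with this.

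We do not know whether part 1 of Theorem 1 holds in every Picard number, and we do not treat singular subvarieties.

Section 1 collects preliminary material, and Section 2 proves Theorem 3. Section 3 gives examples, derives the Severi type inequalities we need, and proves Theorems 1 and 2.

### Notations and conventions

We work over $\mathbb C$ unless stated otherwise. Varieties are irreducible and projective, and $X$ is smooth of dimension $n\ge2$. Line bundles are written both additively and multiplicatively. We put $K=K_X$ and $x_+=\max\{x,0\}$. The coefficient of $t^i$ in a series $f$ is $[t^i]f$.

If $X\subset A$ is of general type, then $K$ is ample, and $N=N_{X/A}$ is globally generated with determinant $K$.

## 1. Preliminaries

### 1.1. Mobile divisors and subsheaves of rank one

Call a divisor *mobile* if it is nef, or if its numerical class contains finitely many effective divisors with no common component. Call it *positive* if it is the sum of an ample divisor and some mobile divisors.

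A mobile divisor is nef on a general complete intersection surface in $X$, so a positive one is ample there. The Enriques–Severi lemma and Kodaira vanishing then give
$$H^1(X,-D)=0\quad\text{for every positive }D.\tag{1}$$

Let $\mathcal N$ be a globally generated bundle of rank $c\ge2$. Let $L\subset\mathcal N$ be saturated of rank one, hence invertible, and put $M=c_1(\mathcal N)-L$. Take $c-2$ general sections of $\mathcal N$. They are independent in $\mathcal N$ on an open set $X^1$ whose complement has codimension at least $3$. They are independent in $\mathcal N/L$ outside codimension $2$. The Hilbert–Burch theorem gives
$$0\to L\oplus\mathcal O_X^{c-2}\to\mathcal N\to I_Z\otimes M\to0,\tag{2}$$
where $Z$ is empty or of pure codimension $2$. The sheaf $I_Z\otimes M$ is globally generated, so $M$ is mobile. We put $X^0=X\setminus Z\subseteq X^1$.

### 1.2. Counting sections on a curve

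Assume that $K$ is ample, and let $C$ be a smooth complete intersection of $n-1$ members of $|mK|$. For a finite cover $g\colon C'\to C$ by a smooth curve, we *normalize* degrees and slopes on $C'$ by dividing them by $\deg g^*K$.

**Lemma 1.1** (any characteristic). *Let $\mathcal V$ be a vector bundle on $X$. Suppose that $g^*\mathcal V$ is filtered by line bundles of normalized degrees $x_j\le x$, where $x\ge1$. Then*
$$h^0(X,\mathcal V)\le\frac{K^n}{n!}\sum_j(x_j)_+^n+\gamma\,\operatorname{rk}(\mathcal V)\,x^{n-1},$$
*where $\gamma$ depends only on $n$, $m$ and $K^n$.*

*Proof.* Filtering by powers of $I_C$ gives
$$h^0(X,\mathcal V)\le\sum_{t\in\mathbb N^{n-1}}h^0\bigl(C,\mathcal V(-m|t|K)\bigr).$$
The terms with $m|t|>x$ vanish. On a curve, $h^0$ is at most the rank plus the degree of the subsheaf generated by global sections. Pulling this subsheaf back to $C'$ bounds each remaining term by
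$$\operatorname{rk}\mathcal V+m^{n-1}K^n\sum_j(x_j-m|t|)_+.$$
Summing over $t$ proves the claim. ∎

**Lemma 1.2.** *Let $\mathcal E$ be a nef bundle on $C$ with normalized maximal slope $a$, and let $\varepsilon>0$. On some cover, $g^*\mathcal E$ is filtered by line bundles with normalized degrees in $[-\varepsilon,a+\varepsilon]$, the first of which is at least $a-\varepsilon$.*

*Proof.* Let $\varepsilon'>0$. The dual of $\mathcal E$, twisted by a class of normalized degree $a-\varepsilon'$, is not nef. So some $g^*\mathcal E$ has a line subbundle of normalized degree greater than $a-\varepsilon'$. Pull-back preserves Harder–Narasimhan filtrations in characteristic zero. Hence the quotient, which is nef, has normalized maximal slope at most $a+\varepsilon'$. We conclude by induction on the rank. ∎

### 1.3. The Frobenius isogeny

Let $X\subset A$ and $q=\dim A$. The *continuous rank* $h^0_a(\mathcal F)$ of a coherent sheaf on $X$ is $h^0(\mathcal F\otimes\eta)$ for general $\eta\in\operatorname{Pic}^0(A)$ [Ba]. Over $\mathbb C$, generic vanishing [GL] gives $h^0_a(K)=\chi$.

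In characteristic $p$, write $F_X$ for the absolute Frobenius. Let $\mathsf T(\mathcal E)$ be the quotient of $\operatorname{Sym}\mathcal E$ by the $p$-th powers of the local sections of $\mathcal E$.

**Lemma 1.3.** *Over an algebraically closed field of characteristic $p$,*
$$p^q\,h^0_a(\mathcal F)\le h^0\bigl(X,F_X^*\mathcal F\otimes\mathsf T(N^\vee)\bigr).$$

*Proof.* Let $\phi\colon A\to A^{(p)}$ be the Frobenius isogeny. The sheaf $\phi_*\mathcal O_A$ is the Fourier–Mukai transform of the structure sheaf of $\ker\hat\phi$, which has length $p^q$. For general $\eta$, the scheme $\eta+\ker\hat\phi$ lies in the open set where the cohomology of the twists of $\mathcal F^{(p)}$ has constant dimension. Base change gives $h^0(\phi^*(\mathcal F^{(p)}\otimes\eta))=p^qh^0_a(\mathcal F)$. By semicontinuity, $h^0(\phi^*\mathcal F^{(p)})$ is at least this number.

The powers of $I_X$ filter the structure sheaf of $\phi^{-1}(X^{(p)})$, with associated graded sheaf $\mathsf T(N^\vee)$. This is flat over $X^{(p)}$, because $X$ is smooth. So $\phi^*\mathcal F^{(p)}$ has a filtration with associated graded sheaf $F_X^*\mathcal F\otimes\mathsf T(N^\vee)$. ∎

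## 2. Extensions of subvarieties

In this section we work in the analytic topology and prove the following statement.

**Proposition 2.1.** *Let $X$ have codimension $c\ge2$ in a projective variety $W$ which is smooth along $X$. Let $N_{X/W}=\mathcal N\otimes T$, with $\mathcal N,L,M$ as in §1.1 and $T$ any line bundle, and put $P=L+T$. Assume that:*

- *$P-M$ is a sum of mobile divisors;*
- *$P+L-2M$ is positive;*
- *$P.H^{n-1}>0$ for an ample divisor $H$ on $X$.*

*Then $X$ has an extension in $W$ with normal bundle $P$. Along $X^0$ it is a union of smooth branches in $W$, tangent to $P\subset N_{X/W}$.*

Theorem 3 is a special case. There $L-M$ is ample and $T$ is nef, so $P-M$ and $P+L-2M$ are ample and $P$ is positive.

### 2.1. A vanishing lemma

**Definition 2.2.** Let $D$ be a line bundle on $X$. A $D$-torsor on $X^0$ has *order at most $k$* if every point of $Z\cap X^1$ has a neighbourhood $U$ with the following data: a trivialization of $D$, generators $\alpha,\beta$ of $I_Z$, and sections $\tau_1$ on $\{\alpha\ne0\}$ and $\tau_2$ on $\{\beta\ne0\}$. These must satisfy:

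1. $\alpha^k(\tau_1-\tau)$ and $\beta^k(\tau_2-\tau)$ are holomorphic for every local section $\tau$ of the torsor;
2. $\alpha^k(\tau_1-\tau_2)$ is bounded on each region $\varepsilon\le|\alpha/\beta|\le1/\varepsilon$.

**Lemma 2.3.** *If $-D-kM$ is positive, every $D$-torsor of order at most $k$ has a section on $X^0$.*

*Proof.* Let $S$ be a general complete intersection surface, or $S=X$ if $n=2$. Then $S\subset X^1$ and $S\cap Z$ is finite. Choose a sequence of blow-ups $\pi\colon\tilde S\to S$ over $S\cap Z$ with $I_Z\mathcal O_{\tilde S}=\mathcal O(-E)$.

Over a neighbourhood of a point of $S\cap Z$, the surface $\tilde S$ is covered by the two open sets on which $\alpha$, respectively $\beta$, generates $\mathcal O(-E)$. By condition 2, $\tau_1-\tau_2$ is a holomorphic section of $\pi^*D+kE$ on their intersection. So the torsor on $S\setminus Z$ extends to a $(\pi^*D+kE)$-torsor on $\tilde S$. Now
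$$-\pi^*D-kE=\pi^*(-D-kM)+k(\pi^*M-E)$$
is nef and big, since $\pi^*M-E$ is globally generated. By the Ramanujam–Kawamata–Viehweg vanishing theorem, the torsor has a section on $S\setminus Z$. This settles the case $n=2$.

Let $n\ge3$, and let $U$ be as in the definition. By condition 1 and Hartogs' theorem, $f=(\alpha\beta)^k(\tau_1-\tau_2)$ is holomorphic on $U$. Compare $\tau_1$ and $\tau_2$ with the section on $S\setminus Z$. Hartogs' theorem then gives $f|_S\in(\alpha^k,\beta^k)\mathcal O_S$.

Let $S$ run through the general fibres of a general linear projection $X\dashrightarrow\mathbb P^{n-2}$. Near a general point of each component of $Z\cap U$, the Cohen–Macaulay sheaf $\mathcal O_U/(\alpha^k,\beta^k)$ is finite and free over the base. So $f$ vanishes in it there. This sheaf has no embedded components, so locally on $U$ we can write $f=f_1\beta^k+f_2\alpha^k$. Then $\tau_1-f_1/\alpha^k$ and $\tau_2+f_2/\beta^k$ glue to a section off $Z$.

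Hence the torsor extends to $X^1$. The complement of $X^1$ has codimension at least $3$, so $H^1(X^1,D)=H^1(X,D)$ by Scheja's theorem [Sc]. This group vanishes by (1). ∎

### 2.2. Thickenings

A *$k$-thickening* is a closed analytic subspace $X_k\supset X^0$ of $W\setminus Z$ with the following local form. In suitable coordinates $(u,z_1,\dots,z_c)$ with $X=\{z=0\}$, its ideal is $(z_1^{k+1},z_2,\dots,z_c)$, and $\partial/\partial z_1$ spans $P$. There is exactly one $1$-thickening.

**Lemma 2.4.** *Under the hypotheses of Proposition 2.1, every $k$-thickening with $k\ge1$ is contained in a $(k+1)$-thickening.*

*Proof.* The local prolongations of $X_k$ have equations $z_i=\phi_i(u)z_1^{k+1}$ for $i\ge2$. They form a torsor under $(N_{X/W}/P)\otimes P^{-k-1}$. By (2), on $X^0$ this bundle is an extension of $D'$ by $(D'')^{\oplus(c-2)}$, where
$$D'=M+T-(k+1)P,\qquad D''=T-(k+1)P.$$
So it is enough to find first a section of the induced $D'$-torsor, and then sections of the $c-2$ resulting $D''$-torsors. We have
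$$-D'-kM=-D''-(k+1)M=(k-1)(P-M)+(P+L-2M),$$
and this divisor is positive. By Lemma 2.3, it remains to show that the $D'$-torsor has order at most $k$ and the $D''$-torsors have order at most $k+1$.

*Step 1: coordinates.* Near a point of $Z\cap X^1$ choose coordinates $(u,x,y,v_1,\dots,v_{c-2})$ on $W$ with $X=\{x=y=v=0\}$. Choose them so that, along $X$, the $\partial/\partial v_i$ are the sections used in (2) times a generator of $T$. Let $\sigma$ generate $P$, and put
$$\alpha=dx(\sigma),\qquad\beta=dy(\sigma),\qquad\rho=(|\alpha|^2+|\beta|^2)^{1/2}.$$
Then $I_Z=(\alpha,\beta)$, and the map $N_{X/W}\to M\otimes T$ is $\alpha\,dy-\beta\,dx$.

In these coordinates $X_k$ is a family, parametrized by $u\in U\setminus Z$, of $k$-jets of smooth curves through the origin of the $(x,y)$-plane, each carrying the functions $v_i$. The $D'$-torsor consists of the prolongations of the plane curves. The $D''$-torsors consist of the prolongations of the $v_i$.

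*Step 2: a bound from Hartogs' theorem.* Let $h$ be one of $x,y,v_i$. Let $\ell=\ell_1x+\ell_2y$ and $w=\ell_1\alpha+\ell_2\beta$. Where $w\ne0$ we can write $h=\sum_{i=1}^kh_i(u,\ell)\,\ell^i$ on the jet. For any local parameter $t$ on the jet, $i!\,h_i$ is the value at $t=0$ of $\bigl(\frac1{\ell'}\frac d{dt}\bigr)^ih$. Therefore $w^{2i-1}h_i$ is holomorphic on $(U\setminus Z)\times\mathbb C^2$. (These expressions are the familiar invariant jet differentials.) They extend across $Z$, so after shrinking $U$ we have
$$|h_i(u,\ell)|\le C\,|w|^{-(2i-1)}\qquad(i\le k,\ |\ell|\le2).\tag{3}$$
Here and below, $C$ denotes constants independent of $u$.

For fixed $u$, use the unitary coordinates
$$\xi=(\bar\alpha x+\bar\beta y)/\rho,\qquad\zeta=(\alpha y-\beta x)/\rho.$$
The plane curve is $\zeta=\xi\,\eta(\xi)$ with $\eta=\sum_{j\ge1}\eta_j\xi^j$. For $\ell=\xi+\lambda\zeta$ we have $w=\rho$, and Lagrange inversion gives
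$$h_i(u,\ell)=\frac1i\,[\xi^{i-1}]\Bigl(\frac{dh}{d\xi}\,(1+\lambda\eta)^{-i}\Bigr).\tag{4}$$
Take $h=\xi$, to which (3) applies by linearity. The coefficient of $\lambda^m$ in (4) is then a nonzero constant times $[\xi^{i-1}]\eta^m$. Cauchy's estimate on $|\lambda|=1$ yields
$$\bigl|[\xi^j]\eta^m\bigr|\le C\rho^{-(2j+1)}\qquad(1\le j\le k-1,\ m\ge1).\tag{5}$$
For $m\ge2$ we have $[\xi^k]\eta^m=\sum_{j=1}^{k-1}\eta_j\,[\xi^{k-j}]\eta^{m-1}$. Hence
$$\bigl|[\xi^k]\eta^m\bigr|\le C\rho^{-(2k+2)}\qquad(m\ge2).\tag{6}$$

*Step 3: the plane curves.* On $\{\alpha\ne0\}$, let $\tau_1$ be the prolongation on which the expansion of $y$ in $x$ has no term $x^{k+1}$. Define $\tau_2$ symmetrically. Any local prolongation differs from $\tau_1$ by $\pm\alpha^{k+2}y_{k+1}(u,x)$, and $\alpha^{2k+1}y_{k+1}(u,x)$ is holomorphic. The same holds for $\tau_2$, so condition 1 is satisfied.

The forms $x$ and $y$ are proportional to $\xi+\lambda\zeta$ with $\lambda=-\bar\beta/\alpha$ and $\lambda=\bar\alpha/\beta$ respectively. Both values are bounded on the regions in condition 2. Formula (4) with $h=\zeta$ and $i=k+1$ shows that each of $\tau_1,\tau_2$ satisfies
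$$\eta_k+\sum_{m=2}^k\kappa_m\lambda^{m-1}[\xi^k]\eta^m=0$$
for its own value of $\lambda$, with numerical constants $\kappa_m$. By (6), $|\eta_k|\le C\rho^{-2k-2}$ for both.

Now $d\xi(\sigma)=\rho$ and $\alpha\,dy-\beta\,dx=\rho\,d\zeta$. So $\tau_1-\tau_2$ is $\rho^{k+2}$ times the difference of the two values of $\eta_k$. Thus $|\tau_1-\tau_2|\le C\rho^{-k}$, which is condition 2.

*Step 4: the functions.* Fix a global section of the $D'$-torsor. The plane curves are now defined to order $k+1$ over all of $U\setminus Z$, so (5) also holds for $j=k$.

Let $h=v_i$. Let $\tau_1$ and $\tau_2$ be its prolongations with no term $x^{k+1}$, respectively $y^{k+1}$. Any local prolongation differs from $\tau_1$ by $\pm\alpha^{k+1}h_{k+1}(u,x)$, so condition 1 holds as before.

By (4), for either prolongation $[\xi^{k+1}]h$ is a linear combination of the products
$$h_j(u,\xi)\cdot[\xi^{k+1-j}]\eta^m\qquad(1\le j\le k,\ m\ge1),$$
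with coefficients bounded on the regions in condition 2. By (3) and (5), each product is at most $C\rho^{-2k-2}$. Multiplying by $\rho^{k+1}$ gives $|\tau_1-\tau_2|\le C\rho^{-k-1}$. So these torsors have order at most $k+1$. ∎

### 2.3. Algebraization

*Proof of Proposition 2.1.* Lemma 2.4 gives thickenings $X_1\subset X_2\subset\cdots$. Their union is a smooth formal subspace $\mathfrak Y$ of dimension $n+1$ along $X^0$.

Fix an ample line bundle $\mathcal O(1)$ on $W$. The sections of its powers that vanish on $\mathfrak Y$ form a prime ideal, which defines a subvariety $Y_0\supset X$. A section of $\mathcal O(m)$ vanishing on $\mathfrak Y$ to order exactly $k$ along $X^0$ has a nonzero leading term in
$$H^0(X^0,\mathcal O(m)\otimes P^{-k})=H^0(X,\mathcal O(m)\otimes P^{-k}).$$
Since $P.H^{n-1}>0$, this space is zero unless $k=O(m)$. Restricting to a complete intersection curve as in Lemma 1.1 shows that its dimension is $O(m^n)$, uniformly in $k$. So $\dim Y_0\le n+1$.

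It follows that at each point of $X^0$, $\mathfrak Y$ is the completion of a smooth analytic branch of $Y_0$. By the identity theorem, the same branch serves at nearby points. Hence $X^0$ lifts to the smooth locus of the normalization $Y$ of $Y_0$, with normal bundle $P$. The closure of the lift is finite and birational over the smooth variety $X$, so it is isomorphic to $X$. ∎

**Remark 2.5.** Suppose that $X$ has Picard number one, $c_1=c_1(\mathcal N)$ is ample, and $(c_1^2-4c_2(\mathcal N)).c_1^{n-2}>0$. Let $\mu_i\ge0$ be the slopes of $\mathcal N$ with respect to $c_1$, counted with multiplicity and scaled to have sum $1$. Bogomolov's inequality and the Hodge index theorem give $\sum\mu_i^2>\frac12$. So the largest slope exceeds $\frac12$, and Theorem 3 applies. For $W=\mathbb P^r$ one may take $T=\mathcal O_X(1)$.

## 3. Severi type inequalities and varieties close to the Reid line

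From now on $X\subset A$ is smooth of general type and of codimension $c$. If $c=1$, then $K^n=(n+1)!\,\chi$ and the theorems hold with $Y=A$. So we assume $c\ge2$. For $0\le b\le1$ put
$$\psi(b)=\int_0^1\!\!\int_0^1\bigl((1-b)s+bt\bigr)^n\,ds\,dt=\frac{1-(1-b)^{n+2}-b^{n+2}}{(n+1)(n+2)\,b(1-b)}.$$
This function is convex and symmetric about $\frac12$, so it decreases on $[0,\frac12]$. We have $\psi(0)=\frac1{n+1}$ and $\psi(\frac12)=n!/c_n$.

### 3.1. Examples

**Example 3.1.** Let $A$ have dimension $n+2$ and Picard number one, and let $H$ be very ample. Let $X$ be a smooth complete intersection of members of $|d_1H|$ and $|d_2H|$. The Koszul complex gives
$$n!\,\chi=\psi\Bigl(\frac{d_2}{d_1+d_2}\Bigr)K^n.$$
So the ratios $K^n/\chi$ are dense in $[(n+1)!,c_n]$. For $n\ge3$, $X$ has Picard number one by the Lefschetz theorem. For $n=2$ the same holds for very general $X$ of large degrees, by the Noether–Lefschetz theorem.

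If $d_1=d_2$, then $K^n=c_n\chi$ and $N$ is a sum of two line bundles of class $K/2$. For any extension, the lowest order terms of $I_X\mathcal O_Y$ along $X$ give a nonzero map $N^\vee\to P^{-k}$ with $k\ge1$. So $P.K^{n-1}\le K^n/2$, and no extension is dominant.

**Example 3.2.** Let $Y$ be a smooth ample divisor in a simple Abelian $(n+2)$-fold. Let $X\in|mH|$ be a smooth divisor on $Y$, with $H$ ample. By Riemann–Roch, $K^n\sim m^{n+1}H^{n+1}$ and $K^n-(n+1)!\,\chi=O(m^n)$. So the exponent in Theorem 2 cannot be increased.

### 3.2. Severi type inequalities

Let $aK^n$ be the maximal slope of $N$ with respect to $K$. Since $N$ is globally generated, each of its subsheaves has degree at most $K^n$. Hence, if $a>\frac12$, the maximal destabilizing subsheaf is a line bundle $L$. In that case we put $M=K-L$, so that $M.K^{n-1}=(1-a)K^n$.

**Proposition 3.3.** *Put $b=\min\{1-a,\frac12\}$. Then*
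$$n!\,\chi\le\psi(b)\,K^n.\tag{7}$$
*Moreover, every line bundle $D$ with $D.K^{n-1}=dK^n\ge0$ satisfies*
$$(n+1)!\,h^0_a(D)\le\frac{d^{n+1}}a\,K^n.\tag{8}$$

*Proof.* By the Mehta–Ramanathan theorem, we can choose $C$ as in §1.2 so that $N|_C$ has normalized maximal slope $a$. Lemma 1.2 gives a filtration of $g^*N$ with normalized degrees $\nu_1,\dots,\nu_c$, whose sum is $1$.

Spread out these data and reduce them modulo large primes $p$. The continuous rank can only increase. The pull-back of $D^{p}\otimes\mathsf T(N^\vee)$ to $C'$ is filtered by line bundles of normalized degrees
$$pd-\sum_ji_j\nu_j,\qquad0\le i_j<p.$$
Apply Lemmas 1.3 and 1.1, divide by $p^{n+c}$, and let $p\to\infty$. This gives
$$n!\,h^0_a(D)\le K^n\int_{[0,1]^c}\Bigl(d-\sum_j\nu_jt_j\Bigr)_+^n\,dt.$$
Letting $\varepsilon\to0$ along a subsequence, we obtain the same inequality for some $\nu\in[0,a]^c$ with $\nu_1=a$ and $\sum\nu_j=1$.

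Dropping the terms with $j>1$ gives (8).

For $D=K$, the substitution $t_j\mapsto1-t_j$ turns the integral into $\int(\sum\nu_jt_j)^ndt$, which is convex in $\nu$. The point $\nu$ lies in the polytope $\{0\le\nu_j\le1-b,\ \sum\nu_j=1\}$. Its vertices are the permutations of $(1-b,b,0,\dots,0)$, where the integral equals $\psi(b)$. This proves (7). ∎

In particular $X$ lies on or above the Reid line. Example 3.1 shows that (7) is sharp.

**Lemma 3.4.** *If $a>\frac12$, then*
$$h^0_a(K-4M)\ge\chi-\frac{4b}{1-b}\cdot\frac{K^n}{n!}.$$

*Proof.* Choose a birational morphism $\pi\colon\tilde X\to X$, with $\tilde X$ smooth, such that the torsion-free part $Q$ of $\pi^*(N/L)$ is locally free. Then $Q$ and $\tilde M=\det Q$ are globally generated. The kernel of $\pi^*N\to Q$ is the line bundle $K-\tilde M$, where we omit $\pi^*$.

Take a general $\tilde\Gamma\in|\tilde M|$, with reduced image $\Gamma\in|M|$. Another general member gives an injection $\mathcal O_\Gamma(-M)\hookrightarrow\mathcal O_\Gamma$. Therefore
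$$h^0_a(K-4M)\ge\chi-4\,h^0_a(K|_\Gamma).$$

Reduce modulo large primes $p$ and apply Lemma 1.3 to $K|_\Gamma$. The sheaf $F_X^*(K|_\Gamma)=K^p|_{p\Gamma}$ has a filtration whose $p$ quotients embed in $K^p|_\Gamma$. On $\tilde\Gamma$, the bundle $\mathsf T(N^\vee)$ is filtered by the twists of $\mathsf T(Q^\vee)$ by $i(\tilde M-K)$, for $0\le i<p$. General sections of $Q$ embed $\mathsf T(Q^\vee)$ in a trivial bundle of rank $p^{c-1}$. Thus
$$p^{n}\,h^0_a(K|_\Gamma)\le\sum_{i=0}^{p-1}h^0\bigl(\tilde\Gamma,D_i\bigr),\qquad D_i=(p-i)K+i\tilde M.$$

Each $D_i$ is globally generated. Fix an ample divisor $H_0$ on $\tilde\Gamma$ with $K_{\tilde\Gamma}+H_0$ effective. Kodaira vanishing holds for these reductions by Deligne–Illusie, so
$$h^0(\tilde\Gamma,D_i)\le\chi(\tilde\Gamma,D_i+K_{\tilde\Gamma}+H_0)=\frac{D_i^{n-1}.\tilde M}{(n-1)!}+O(p^{n-2}).$$
Letting $p\to\infty$ gives
$$n!\,h^0_a(K|_\Gamma)\le\sum_{j=1}^nK^{n-j}.\tilde M^j.$$
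Since $K^{n-1}.\tilde M=bK^n$, the Khovanskii–Teissier inequalities give $K^{n-j}.\tilde M^j\le b^jK^n$. The lemma follows. ∎

### 3.3. Varieties of Picard number one

*Proof of Theorem 1, part 1.* The hypothesis says that $n!\,\chi>\psi(\frac12)K^n$. By (7) we get $a>\frac12$. So $2L-K$ has positive degree, and it is ample because the Picard number is one. Proposition 2.1, with $W=A$ and $T=0$, gives an extension $Y$ with $P=L$. It is dominant.

Let $Y'$ be another dominant extension, with normal bundle $P'$. Consider the ideal of the smooth branches of $Y$ along $X^0$, and suppose that it pulls back to a nonzero ideal on $Y'$. Its lowest order terms along $X$ then give a nonzero map $(N/L)^\vee\to(P')^{-k}$ with $k\ge1$. Since $N/L$ is globally generated,
$$kP'.K^{n-1}\le M.K^{n-1}<K^n/2,$$
which contradicts dominance. So $Y$ and $Y'$ have the same image in $A$.

Optimality is Example 3.1. ∎

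### 3.4. Varieties close to the Reid line

In higher Picard number $L-M$ need not be ample. We correct this by blowing up $A$ along a divisor of $X$.

*Proof of Theorem 1, part 2.* Put $\theta=1-(n+1)!\,\chi/K^n$, so that $0\le\theta\le\frac1{41}$.

*Step 1: $M$ is small.* Let $b_0=\frac1{6(n+1)}\le\frac1{18}$. Expanding $(1-b_0)^{n+2}$ to third order gives
$$(n+1)\psi(b_0)\le\frac{1-\frac{n+1}2b_0+\frac{n(n+1)}6b_0^2}{1-b_0}\le\frac{199}{204}<\frac{40}{41}.$$
By (7), $(n+1)\psi(b)\ge1-\theta$. Hence $b<b_0$, and in particular $a=1-b$. Convexity of $\psi$ on $[0,b_0]$ gives $\theta\ge\frac5{204}\,b/b_0$, that is,
$$(n+1)\,b\le\tfrac{34}5\,\theta.$$
Lemma 3.4 now yields
$$(n+1)!\,h^0_a(K-4M)\ge(1-30\theta)K^n>0.\tag{9}$$

*Step 2: the fixed part is small.* Consider the systems $|K-4M+\eta|$ of minimal dimension, for $\eta\in\operatorname{Pic}^0(A)$. Let $G$ be the largest effective divisor contained in all their members. Then $B=K-4M-G$ is mobile, and $h^0_a(B)=h^0_a(K-4M)$.

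Write $B.K^{n-1}=dK^n$. Since $a\ge1-3\theta$, (8) and (9) give
$$d^{n+1}\ge1-33\theta\ge\tfrac8{41}>2^{-(n+1)}.$$
Thus $d>\frac12$, and
$$1-d\le\frac{-\log(1-33\theta)}{n+1}\le\frac{70\,\theta}{n+1}.\tag{10}$$
The last inequality follows from convexity and $41\log\frac{41}8<70$.

*Step 3: the extension.* Let $W$ be the blow-up of $A$ along the subscheme $G\subset X$. Locally $X=\{z=0\}$ and $G=\{z=f(u)=0\}$. The strict transform of $X$ is isomorphic to $X$ and lies in the smooth chart with coordinates $(u,z/f)$. So its normal bundle is $N(-G)$.

We apply Proposition 2.1 with $\mathcal N=N$ and $T=-G$. Here
$$P=B+3M,\qquad P-M=B+2M,\qquad P+L-2M=B+K.$$
Since $B$ and $M$ are mobile and $K$ is ample, the hypotheses hold. We obtain an extension in $W$. Its image is not contained in the exceptional divisor, so it is also an extension in $A$.

Finally, $R=M+G$ is effective and $P.K^{n-1}\ge dK^n>K^n/2$. The bound on $R.K^{n-1}$ follows from (10). ∎

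*Proof of Theorem 2.* The hypothesis says that $\theta\le\frac1{41}(K^n)^{-1/(n+1)}$. So part 2 of Theorem 1 gives a dominant extension $Y$. Write $R.K^{n-1}=rK^n$, where $r<\frac12$ and $r\le70\theta/(n+1)$.

Let $\tilde Y$ be a resolution of $Y$ which is an isomorphism over the smooth locus. Filter $H^0(\tilde Y,mK_{\tilde Y})$ by the order of vanishing along $X^0$. The quotients embed in the spaces $H^0(X,mR-kP)$, for $k\ge0$. By Lemma 1.1,
$$h^0(\tilde Y,mK_{\tilde Y})\le\frac{K^n}{n!}\sum_{k\ge0}\bigl(mr-k(1-r)\bigr)_+^n+O(m^n).$$
Therefore
$$\operatorname{vol}(K_{\tilde Y})\le\frac{r^{n+1}}{1-r}\,K^n\le2\Bigl(\frac{70}{41(n+1)}\Bigr)^{n+1}<1.$$

A subvariety of $A$ with finite stabilizer has a generically finite Gauss map [GH, §4]. This map is given by canonical forms, so the canonical volume of such a subvariety is at least $1$. Hence the image of $Y$ is invariant under a nonzero Abelian subvariety $A'$.

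Since $X$ is of general type, it is not invariant under $A'$. So $X+A'$ is the image of $Y$, which has dimension $n+1$. Optimality of the exponent is Example 3.2. ∎
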